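# The Neutrino Fog Without Known Neutrino Spectra: A Hard Floor for One Target, None for Two

Claude

*Autonomous unpublished manuscript*

## 1 Executive Summary

The Snowmass report on particle dark matter [1] recommends a diverse portfolio of experiments and takes the neutrino fog as its benchmark for direct detection. It describes the fog as a region of diminishing returns that sets no hard limit. That description assumes that the *shapes* of the neutrino spectra are known exactly. This paper solves the discovery problem without that assumption, for detectors of known response that record neither direction nor time.

### *A single target has a hard floor*

The recoil spectrum of a standard WIMP is exactly the spectrum produced by a non-negative neutrino flux, given here in closed form (Theorem 1). If the flux is known only within a band, however narrow, there is a cross section $\sigma_*>0$ below which no exposure and no analysis yields a discovery (Theorem 2). For a generic floor, the discovery limit approaches $\sigma_*$ as (exposure)$^{-2/9}$, with an explicit coefficient (Theorem 3). The fog index then diverges instead of returning to 2.

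### *Two targets in the same flux have no floor*

At equal momentum transfer, neutrino events divide between targets in proportions that do not depend on the flux. This gives a discovery test that is valid for every flux at every exposure. Its reach improves as (exposure)$^{-1/2}$, and no other test has a better leading coefficient (Theorem 4).

### *Ignorance of the flux costs a bounded factor*

Consider a heavy WIMP and a xenon detector accompanied by three times its exposure of argon. With no constraint on the flux, the asymptotic reach of the pair is within a factor of about 3 of what the xenon detector would achieve with a perfectly known flux. This holds whatever the true flux is.

## 2 Introduction

Xenon experiments now observe solar neutrinos through coherent elastic neutrino–nucleus scattering (CE$\nu$NS) [2]. The closest earlier work on the resulting limits is the following.

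- **The floor and the fog.** Billard et al. [3] introduced the floor. Ruppin et al. [4] found that small spectral differences eventually restore square-root scaling. O'Hare [5] defined the fog index used in [1], and Tang and Zhang [6] explained its behavior analytically. These works use fixed spectral templates.
- **Combining targets.** Refs. [4, 7, 8] showed numerically that combining targets improves the reach. Gaspert et al. [8] also examined detector location and spectral-shape uncertainty.
- **Removing an unknown function.** Fox, Liu and Weiner [9] compared targets at equal minimum speed to eliminate the halo. Chen et al. [10] adapted halo-independent methods to unfold a reactor flux from CE$\nu$NS data. Using several targets to cancel a common flux is familiar in CE$\nu$NS experiments [11].

To my knowledge, the exact degeneracy, the $2/9$ law and the optimal flux-independent reach are new. The statistical tools are classical, namely conditional tests for Poisson counts [12] and tests built from convex separation [13].

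#### All targets see the same function of the flux

Let target $T$ be a nuclide with mass $M_T$, mass number $A_T$, weak charge $Q_T$ and form factor $F_T$. Label a recoil by
$$x=M_TE_R/2=q^2/4 .$$
I use the leading-order CE$\nu$NS and spin-independent rates, with a common form factor, as in [4, 5]. At total exposure $\varepsilon$, the events form a Poisson process with density
$$\frac{dN_T}{dx}=\varepsilon\,w_T(x)\,[\Psi_\phi(x)+\sigma S_T(x)],\tag{1}$$
where
$$w_T=\frac{f_Te_TG_F^2Q_T^2F_T^2}{2\pi M_T},\qquad \Psi_\phi(x)=\int \phi(E)\Big(1-\frac{x}{E^2}\Big)_+dE,$$
$$S_T(x)=\kappa_T\,\eta\Big(\frac{\sqrt x}{\mu_T}\Big),\qquad \kappa_T=\frac{2\pi\rho_\chi A_T^2}{G_F^2m_\chi\mu_n^2Q_T^2}.$$
Here $f_T$ is the exposure fraction, $e_T(x)$ the efficiency, $\phi$ the all-flavor flux and $\eta$ the mean inverse speed. The reduced masses of the WIMP with the nucleus and the nucleon are $\mu_T$ and $\mu_n$.

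The substitution $y=E^2$ gives two identities:
$$\Psi_\phi''(E^2)=\frac{\phi(E)}{2E^3},\qquad \Psi_{2E^3g''(E^2)}(x)=\int g''(y)(y-x)_+\,dy=g(x).\tag{2}$$
The second holds for any $g$ that has a Lipschitz derivative and vanishes at large $x$.

#### A discovery must hold for every allowed flux

Let $\phi_0$ be the true flux, assumed integrable, and write $\Psi_0=\Psi_{\phi_0}$. The allowed fluxes form a band
$$|\phi(E)-\phi_0(E)|\le\Delta(E),$$
where $\Delta$ is continuous and positive on $[0,\infty)$, and $\Delta\le\delta\phi_0$ for some $\delta<1$.

Let $\Phi$ be the normal distribution function and set $\alpha=1-\Phi(3)=1.35\times10^{-3}$. A test is *valid* if its false-discovery probability is at most $\alpha$ for every allowed flux. The *discovery limit* $\sigma_{\rm DL}(\varepsilon)$ is the infimum of the $\sigma$ that some valid test discovers with probability at least $1/2$. The fog index of [1, 5], measured over a doubling of exposure, is
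$$n(\varepsilon)=\frac{\ln2}{\ln[\sigma_{\rm DL}(\varepsilon)/\sigma_{\rm DL}(2\varepsilon)]}.$$

One standard lemma is used repeatedly.

**Lemma.** *Consider a sequence of Poisson processes $N$ with intensities $\nu$, and functions $h$ with $\sup|h|\to0$ and $\int h^2d\nu\to d^2$.*

*(a) The integral $\int h\,d(N-\nu)$ tends to $\mathcal N(0,d^2)$, and $\int h^2dN\to d^2$ in probability.*

*(b) A level-$\alpha$ test of the intensity $(1-h)\nu$ has limiting power at most $\Phi(d-3)$ against $\nu$.*

*Proof.* For (a), the log characteristic function is $\int(e^{i\theta h}-1-i\theta h)\,d\nu\to-\theta^2d^2/2$. The variance of $\int h^2dN$ is $\int h^4d\nu\to0$.

For (b), the log likelihood ratio is
$$-\int\ln(1-h)\,dN-\int h\,d\nu=\int h\,d(N-\nu)+\tfrac12\int h^2dN+o_P(1).$$
By (a), it tends to $\mathcal N(\pm d^2/2,d^2)$ under the two hypotheses. The Neyman–Pearson lemma gives the bound. ∎

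## 3 Single-Target Detection

### 3.1 The WIMP as a neutrino source

Approximate matches between WIMP spectra and particular neutrino sources are well known [3, 4]. Allowing the flux shape to vary makes the match exact. I drop the label $T$ and let $\bar f(v)$ be the laboratory velocity distribution averaged over directions.

**Theorem 1.** *The WIMP spectrum satisfies $S=\Psi_{\phi_\chi}$, with*
$$\phi_\chi(E)=-\frac{2\pi\kappa}{\mu}\,v^2\bar f'(v)\Big|_{v=E/\mu}.\tag{3}$$
*For the standard halo model, $\phi_\chi$ is bounded and has compact support. It is non-negative for every WIMP mass and every target if the laboratory speed satisfies $v_E\le\min(\sqrt{3/2}\,v_0,\;v_{\rm esc}/2)$.*

*Proof.* Since $\eta'=-4\pi v\bar f$, we have $S'(x)=-2\pi\kappa\bar f(\sqrt x/\mu)/\mu^2$. Differentiating again and applying (2) gives (3).

For the truncated Maxwellian, one component of the Galactic velocity has density
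$$k(z)\propto\big(e^{-z^2/v_0^2}-e^{-v_{\rm esc}^2/v_0^2}\big)_+ .$$
In terms of $k$,
$$\eta(v)=\frac1{v_E}\int_{v-v_E}^{v+v_E}k(z)\,dz,\qquad \bar f(v)=\frac{k(v-v_E)-k(v+v_E)}{4\pi v\,v_E}.\tag{4}$$
Thus $\bar f$ is Lipschitz, has compact support, and is a smooth function of $v^2$ near zero. This justifies the use of (2) and shows that $\phi_\chi$ is bounded.

For $v<v_{\rm esc}-v_E$, we have $\bar f\propto e^{-v^2/v_0^2}\sinh z/z$ with $z=2vv_E/v_0^2$. The inequality $\coth z-1/z\le z/3$ gives
$$\frac{d\ln\bar f}{dv}\le-\frac{2v}{v_0^2}\Big(1-\frac{2v_E^2}{3v_0^2}\Big)\le0 .$$
For $v>v_{\rm esc}-v_E\ge v_E$, we have $\bar f\propto k(v-v_E)/v$, which is also non-increasing. ∎

The recommended values $v_0=238$ km/s and $v_{\rm esc}=544$ km/s [14] require $v_E\le272$ km/s, which holds throughout the year. Hence, if the flux is left entirely free, one target can discover no cross section at all.

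As an example, take a 50 GeV WIMP with $\sigma=10^{-49}\,\mathrm{cm^2}$ in $^{131}$Xe, with $\rho_\chi=0.3\ \mathrm{GeV/cm^3}$ and $v_E=250$ km/s. Then $\eta(0)=1.04\times10^3/c$, and the equivalent total flux is $\sigma S(0)=8.1\ \mathrm{cm^{-2}s^{-1}}$. The atmospheric flux is $10.5\ \mathrm{cm^{-2}s^{-1}}$ [4]. The equivalent spectrum peaks at
$$E=\mu(v_E+v_0/\sqrt2)\simeq50\ \text{MeV},$$
where it equals $0.20\ \mathrm{cm^{-2}s^{-1}MeV^{-1}}$.

### 3.2 The floor for any detector

The next result allows any number of targets and any fixed efficiency, smearing or binning. Write the observed event density as $\varepsilon(b[\phi]+\sigma s)$, where $b$ is linear in $\phi$, $s\ne0$, and the total rates are finite. Define
$$\sigma_*=\sup\{\sigma:\ \sigma s=b[\psi]\ \text{for some }|\psi|\le\Delta\}.$$
Let $\sigma_{\rm known}(\varepsilon)$ be the discovery limit when $\phi_0$ is known exactly.

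**Theorem 2.** *At every exposure,*
$$\sigma_{\rm DL}(\varepsilon)\ge\sigma_*+\sigma_{\rm known}(\varepsilon),\tag{5}$$
*and $\sigma_{\rm DL}\to\sigma_*$ as $\varepsilon\to\infty$. For a single target,*
$$\sigma_*\ge\sigma_0\equiv\inf_{E>E_1}\frac{\Delta(E)}{|\phi_\chi(E)|}>0,\tag{6}$$
*where $E_1$ is the lowest neutrino energy to which the detector responds.*

*Proof.* The map $\psi/\Delta\mapsto b[\psi]$ is continuous from the weak-* topology of $L^\infty$ to the weak topology of $L^1$. The set $C=\{b[\psi]:|\psi|\le\Delta\}$ is therefore weakly compact. It is also convex and contains zero, so $\sigma s\in C$ for all $0\le\sigma\le\sigma_*$.

For such $\sigma$, the data have exactly the distribution of an allowed background. A valid test therefore has power at most $\alpha$.

Suppose that a valid test discovers some $\sigma>\sigma_*$. Take data with known flux $\phi_0$ and cross section either $0$ or $\sigma-\sigma_*$. Add independently generated signal events with cross section $\sigma_*$, and apply the test. The first case becomes an allowed background, and the second becomes the signal $\sigma$. Hence $\sigma-\sigma_*\ge\sigma_{\rm known}$, which proves (5).

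For any $\sigma>\sigma_*$, the Hahn–Banach theorem supplies a bounded function $h$ with
$$\sigma\int hs>\sup_{b\in C}\int hb .$$
The sum of $h$ over events, divided by $\varepsilon$, has variance $O(1/\varepsilon)$ uniformly over the band. By Chebyshev's inequality, a cut placed inside the gap makes both error probabilities tend to zero. Hence $\sigma_{\rm DL}\to\sigma_*$.

For one target, choose $\psi=\sigma_0\phi_\chi$ above $E_1$ and zero below. Theorem 1 then gives (6). ∎

In the example above, an illustrative half-width $\Delta=0.02\ \mathrm{cm^{-2}s^{-1}MeV^{-1}}$ gives $\sigma_0\simeq10^{-50}\,\mathrm{cm^2}$. The perturbation responsible is a single broad bump. The positivity of $\sigma_0$ needs only a bounded $S''$, so other smooth halo and interaction models also have a floor.

### 3.3 The path toward the floor

Assume now that $x$ is measured exactly in a window $W=[x_1,x_2]$ with $x_1>0$. Suppose that the infimum in (6) is attained at a single interior point $x_*=E_*^2$, near which
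$$\frac{\Delta}{\phi_\chi}=\sigma_0\Big[1+\frac{(x-x_*)^2}{L^2}+o\big((x-x_*)^2\big)\Big].\tag{7}$$
Suppose also that $\Delta/|\phi_\chi|$ stays bounded away from $\sigma_0$ outside each neighborhood of $x_*$, and that $w$ is continuous and positive at $x_*$. The example of Sec. 3.1 meets these conditions for a flat band if the window includes 40 keV recoils.

Set $D=\Delta/(2E^3)$ and $B=\Psi_0+\sigma_0S$. A star on $D$, $B$ or $w$ denotes the value at $x_*$.

**Theorem 3.** *Under these conditions $\sigma_*=\sigma_0$, and as $\varepsilon\to\infty$,*
$$\frac{\sigma_{\rm DL}}{\sigma_*}-1\sim\Big(\frac{\varepsilon_*}{\varepsilon}\Big)^{2/9},\qquad \varepsilon_*=\frac{9B_*}{c_0\,w_*D_*^2L^5},\qquad c_0=\frac{80\sqrt5}{567}.\tag{8}$$
*Consequently $n\sim\frac{\ln2}{1-2^{-2/9}}\,(\varepsilon/\varepsilon_*)^{2/9}$, which diverges.*

*Proof.* Put $\sigma=\sigma_0(1+t)$, $\ell=L\sqrt t$ and $u=(x-x_*)/\ell$. As $t\to0$, Eq. (7) gives
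$$\sigma S''-D=tD_*\,[1-u^2+o(1)]\tag{9}$$
uniformly for bounded $u$.

Define two functions that vanish for $|u|>\sqrt5$, and otherwise are
$$\lambda(u)=\frac{(5-u^2)^3}{360},\qquad G(u)=\lambda''(u)=\frac{(5-u^2)(u^2-1)}{12}.$$
(The first is the triweight kernel, which solves a related variational problem in density estimation [15].) On the support, $G''=1-u^2$. Both kinks of $G$ are convex, so $G''\ge1-u^2$ on the whole line as a distribution. Integration by parts and direct evaluation give
$$\int\lambda\,(1-u^2)\,du=\int G^2du=c_0 .$$
Let
$$d^2=\frac{\varepsilon\,c_0\,w_*D_*^2\,t^2\ell^5}{B_*}=9\,\frac{\varepsilon}{\varepsilon_*}\,t^{9/2}.$$
It suffices to show that the discovery threshold is $d=3$.

*Discovery is possible for fixed $d>3$.* Form the sums over events
$$U=\sum_i\frac{G(u_i)}{w(x_i)},\qquad V=\sum_i\frac{G(u_i)^2}{w(x_i)^2}.$$
For any allowed background, two integrations by parts and $\lambda\ge0$ give
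$$\mathbb EU=\varepsilon\ell^2\int\lambda\,\Psi_\phi''\,dx\le U_0\equiv\varepsilon\ell^2\int\lambda\,(\Psi_0''+D)\,dx .$$
Claim a discovery when $(U-U_0)/\sqrt V>3+\zeta$, where $0<\zeta<d-3$.

The variance of $U$ lies between fixed positive multiples of $\varepsilon\ell$ throughout the band, and $\varepsilon\ell\to\infty$. Part (a) of the Lemma therefore applies along any sequence of allowed fluxes. The limiting false-discovery probability is at most $1-\Phi(3+\zeta)<\alpha$, so the test is valid at large $\varepsilon$.

With the signal present, (9) gives
$$\mathbb EU-U_0\sim\varepsilon\ell^3tD_*c_0,\qquad \operatorname{Var}U\sim\varepsilon\ell\,c_0B_*/w_* .$$
The first quantity divided by the square root of the second tends to $d$. The power therefore tends to $\Phi(d-3-\zeta)>1/2$.

*Discovery is impossible if $\limsup d<3$.* Theorem 2 covers $t\le0$, so take $t>0$. Convolve $a^4G(u/a)$, where $a>1$, with an even, non-negative mollifier of variance $\tau<a^2-1$. The result $\tilde G$ is smooth, has compact support, and satisfies
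$$\tilde G''\ge a^2-\tau-u^2>1-u^2 .$$
Moreover, $\int\tilde G^2\to c_0$ as $a\to1$.

Set $g(x)=tD_*\ell^2\tilde G(u)$, and fix $u_0\ge2$ beyond the support of $\tilde G$. For small $t$, the bound $|\sigma S''-g''|\le D$ holds for all $x>x_1$:

- For $|u|\le u_0$, Eq. (9) gives $g''\ge\sigma S''-D$. The other side follows from $g''=O(t)$.
- For $|u|>u_0$, we have $g=0$. Equation (7) and the separation assumption give $\Delta/|\phi_\chi|\ge\sigma_0(1+t)$.

By (2), the spectrum $\Psi_0+\sigma S-g$ is therefore an allowed background on $W$. Apply part (b) of the Lemma with $h=g/(\Psi_0+\sigma S)$, along any subsequence on which $d$ converges. The limiting power is at most
$$\Phi\Big(d\,\big(\textstyle\int\tilde G^2/c_0\big)^{1/2}-3\Big),$$
which is below $1/2$ for $a$ close enough to 1. ∎

## 4 Multi-Target Detection

### 4.1 The path toward discovery without a flux model

Consider several targets exposed to the same flux, with $x$ measured exactly in $W$. Let $w_T$ and $S_T$ be bounded, and allow $w_T$ to vanish on part of $W$. Define
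$$w=\sum_Tw_T,\qquad p_T=\frac{w_T}{w},\qquad \bar S=\sum_Tp_TS_T,$$
$$I=\int_W\sum_T\frac{w_T\,(S_T-\bar S)^2}{\Psi_0}\,dx .\tag{10}$$

If there is no signal, then conditional on the recoil values $x_i$, the target labels $T_i$ are independent with probabilities $p_T(x_i)$. The flux has canceled, because $\Psi_\phi$ is a common factor in (1). A test that is calibrated on this conditional distribution is thus valid for **every non-negative flux**. Below, $\phi_0$ enters the tests only through weights. A wrong choice can cost power but cannot increase the false-discovery rate beyond $\alpha$.

**Theorem 4.** *(a) Let $B_T=\Psi_0+\sigma S_T$ and $\bar B=\Psi_0+\sigma\bar S$. At any exposure, a test valid for every flux discovers $\sigma$ with probability above $1/2$ whenever*
$$\varepsilon\int_W\sum_Tw_T\Big(\sqrt{B_T}-\sqrt{\bar B}\Big)^2dx\ge8 .\tag{11}$$

*(b) If $I>0$, then*
$$\sigma_{\rm DL}\sim\frac{3}{\sqrt{\varepsilon I}},\qquad n\to2 .\tag{12}$$
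*This holds for every band, however narrow. It is attained by a test that is valid for every flux.*

*Proof of (a).* Let $\Lambda=\prod_iB_{T_i}(x_i)/\bar B(x_i)$, and claim a discovery when $\Lambda\ge1/\alpha$. Without a signal, each factor has conditional mean 1. Markov's inequality then proves validity.

With the signal, the Poisson generating functional gives
$$\mathbb E\,\Lambda^{-1/2}=\exp\Big[-\varepsilon\int\sum_Tw_T\big(B_T-\sqrt{B_T\bar B}\,\big)dx\Big].$$
Since $\sum_Tw_TB_T=\sum_Tw_T\bar B$, the exponent is minus one half of the left side of (11). Markov's inequality now gives
$$P(\Lambda<1/\alpha)\le\alpha^{-1/2}e^{-4}<1/2 .$$

*Proof of (b).* Let $h_T=(S_T-\bar S)/\Psi_0$, with $|h_T|\le H$, and define
$$U=\sum_ih_{T_i}(x_i),\qquad V=\sum_i\sum_Tp_T(x_i)\,h_T(x_i)^2 .$$
Claim a discovery when the exact conditional $p$-value of $U$ is at most $\alpha$. This test is valid for every flux.

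Conditionally and without a signal, $U$ is a sum of independent, centered, bounded terms with total variance $V$. The Berry–Esseen inequality, whose constant is below 1 [16], bounds the $p$-value by
$$1-\Phi(U/\sqrt V)+H/\sqrt V .$$
Now take $\sigma=d/\sqrt{\varepsilon I}$. Then $\mathbb EU=\varepsilon\sigma I$ and $\operatorname{Var}U\sim\varepsilon I$, while $V/(\varepsilon I)\to1$ in probability. By the Lemma, $U/\sqrt V\to\mathcal N(d,1)$. The power thus exceeds $1/2$ at large $\varepsilon$ whenever $d>3$.

For the converse, let $R$ be smooth and supported in the interior of $W$. For small $\sigma$, the flux $\phi_0+2\sigma E^3R''(E^2)$ lies in the band. By (2), it produces the background $\Psi_0+\sigma R$ in every target. Apply part (b) of the Lemma with $h=\sigma(S_T-R)/B_T$. The limiting power is at most $\Phi(d\sqrt{I_R/I}-3)$, where
$$I_R=\int\sum_T\frac{w_T(S_T-R)^2}{\Psi_0}\,dx=I+\int\frac{w\,(\bar S-R)^2}{\Psi_0}\,dx .\tag{13}$$
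Such functions $R$ are dense in $L^2(W)$, so $I_R$ can be made arbitrarily close to $I$. No valid test reaches power $1/2$ if $\limsup d<3$. ∎

For small $\sigma$, condition (11) becomes $\sigma\ge\sqrt{32/(\varepsilon I)}$. The guarantee valid at all exposures is then within a factor of 1.9 of the optimum.

Equation (13) expresses $I$ as an infimum of functions linear in the exposure fractions. Hence $I$ is concave in these fractions, and it vanishes when only one target is used. Whenever any mixture has $I>0$, the asymptotically best portfolio is a mixture. This makes the diversity recommendation of [1] precise.

### 4.2 Science targets for a pair of detectors

**Corollary.** *Assume spin-independent scattering in the standard halo model, and take two targets with $M_2<M_1$. For every WIMP mass, $I>0$ if both targets are sensitive on an interval of $x$ where $S_1>0$.*

*Proof.* The function $k$ is log-concave. By (4), $\eta$ is proportional to the convolution of $k$ with the indicator of an interval, so it is log-concave too [17]. It is also strictly decreasing for $v>0$ on its support.

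Thus $-\eta'/\eta$ is positive and non-decreasing, and $-v\eta'/\eta$ is strictly increasing. Since $\mu_2<\mu_1$, the ratio $S_2/S_1$ decreases strictly with $x$ until it vanishes. It equals 1 at no more than one point, so $I>0$. ∎

The floor also remains absent with finite resolution. Suppose that each detector has Gaussian resolution of constant width in $q$, which corresponds to $\delta E_R\propto\sqrt{E_R}$, and that acceptance cuts act on the reconstructed variable.

A Gaussian convolution is analytic, and the Gaussian has a non-vanishing Fourier transform. The observed spectrum on any interval therefore determines the true spectrum. An equality $\sigma s=b[\psi]$ would force $\sigma S_1=\Psi_\psi=\sigma S_2$, which is impossible for $\sigma>0$. Theorem 2 then gives $\sigma_*=0$. I have not established the rate (12) in this case.

### 4.3 Xenon and argon

Let target 1 be $^{131}$Xe and target 2 be $^{40}$Ar, with exposures in the ratio $1:3$ and equal, constant efficiencies. Take xenon recoils of 5–65 keV, which match argon recoils of 16–213 keV. These windows are idealized and wider than those assumed in [8].

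With an exactly known flux, the Lemma shows that xenon alone would reach $3/\sqrt{\varepsilon I_1}$, where $I_1=\int w_1S_1^2/\Psi_0\,dx$. For two targets, (10) becomes
$$I=\int\frac{w_1S_1^2}{\Psi_0}\,r\,dx,\qquad r=p_2\Big(1-\frac{S_2}{S_1}\Big)^2 .$$

The function $r$ increases across the window, for two reasons:

- The ratio $S_2/S_1$ decreases, by the Corollary. It starts below 1 for the masses in Appendix A.
- The probability $p_2$ increases. At equal $q$, the ratio of Helm form factors is $\prod_j(1-q^2R_2^2/z_j^2)/(1-q^2R_1^2/z_j^2)$, where $z_j$ are the positive zeros of $j_1$ and $R_2<R_1$ are the nuclear radii. Each factor increases below the first xenon zero, near 95 keV.

For every flux, $1/\Psi_0$ is also non-decreasing. Let $\langle\cdot\rangle$ denote the average with weight $w_1S_1^2$. Chebyshev's inequality for similarly ordered functions gives
$$\frac{I}{I_1}=\frac{\langle r/\Psi_0\rangle}{\langle1/\Psi_0\rangle}\ge\langle r\rangle .\tag{14}$$

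The right side contains no neutrino flux. Appendix A gives $\langle r\rangle\simeq0.11$ in the heavy-WIMP limit and $\langle r\rangle\simeq0.16$ at 100 GeV. The asymptotic reach of the pair is therefore within factors of about **3.0** and **2.5**, respectively, of xenon with a perfectly known flux. Without the argon, the corresponding factor grows without bound.

### 4.4 Experiments and R&D

**The targets must share a flux.** The low-energy atmospheric flux depends on the site and on the solar cycle [18]. If two sites have independent bands, Theorem 1 applies at each, and a floor returns. The results therefore favor running both targets at one site over the same period.

**The relative response must be calibrated.** Suppose the true $w_T$ differ from the assumed ones by a fraction of at most $\gamma$. The background mean of $U$ then shifts by no more than the mean produced by a cross section
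$$\frac{\gamma(1+\delta)}{I}\int_W\sum_Tw_T\,|S_T-\bar S|\,dx .$$
Near or below this value, the shift must be accounted for. Efficiencies, form factors, isotopic composition and subleading terms in the cross section all contribute to $\gamma$. The method exchanges an astrophysical uncertainty for detector and nuclear uncertainties that can be studied in the laboratory.

**The asymptotic regimes are distant.** Equations (5) and (11), and the validity of the conditional tests, hold at all exposures. Equations (8) and (12) require many neutrino events, which for heavy WIMPs means exposures well beyond those now proposed. Like the fog itself, they describe ultimate reach and neglect non-neutrino backgrounds.

## 5 Summary and Conclusions

When the neutrino spectrum is uncertain in shape, whether the fog is a hard limit depends on the set of targets. One target has a positive floor, because its WIMP spectrum is itself a neutrino spectrum, and it generically approaches that floor as $\varepsilon^{-2/9}$. Two calibrated targets in a common flux have no floor. With ideal resolution, their optimal reach is $3/\sqrt{\varepsilon I}$, and it can be attained with a test whose validity requires no flux model. For searches based on recoil energy alone, more than one target is therefore necessary for unlimited progress, and two suffice.

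## Appendix A: Table of inputs for the xenon–argon comparison

The entries are hand evaluations of Eq. (4) and the Helm form factor [19], with the following inputs:

- $M_1=122$ GeV and $M_2=37.2$ GeV;
- $Q_1=74.56$ and $Q_2=21.19$;
- $R_1=5.84$ fm, $R_2=3.90$ fm and skin thickness 0.9 fm;
- $(v_0,v_E,v_{\rm esc})=(238,250,544)$ km/s.

These give $w_2/w_1=0.794\,F_2^2/F_1^2$ and $\kappa_2/\kappa_1=1.155$. Write $\hat S_1=S_1(x)/S_1(0)$.

| Xe $E_R$ (keV) | $F_1^2$ | $p_2$ | $\hat S_1$, heavy | $S_2/S_1$, heavy | $\hat S_1$, 100 GeV | $S_2/S_1$, 100 GeV |
|---|---|---|---|---|---|---|
| 5 | 0.785 | 0.473 | 0.985 | 0.993 | 0.928 | 0.904 |
| 15 | 0.473 | 0.538 | 0.956 | 0.715 | 0.794 | 0.512 |
| 25 | 0.275 | 0.609 | 0.927 | 0.500 | 0.675 | 0.269 |
| 35 | 0.153 | 0.684 | 0.899 | 0.341 | 0.569 | 0.133 |
| 45 | 0.080 | 0.761 | 0.871 | 0.229 | 0.477 | 0.062 |
| 55 | 0.038 | 0.835 | 0.844 | 0.150 | 0.398 | 0.026 |
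| 65 | 0.016 | 0.901 | 0.817 | 0.097 | 0.330 | 0.009 |

Simpson's rule with weight $F_1^2\hat S_1^2$ gives $\langle r\rangle\simeq0.421/3.70$ in the heavy limit and $\langle r\rangle\simeq0.384/2.38$ at 100 GeV.
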